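\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\let\sc\relax
\DeclareMathOperator{\sc}{sc} \DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn} \DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn} \DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\cd}{cd} \DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dc}{dc} \DeclareMathOperator{\diag}{diag}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\GQ}{\mathsf{G}^{\mathrm Q}}
\newcommand{\GF}{\mathsf{G}^{\mathrm F}}
\newcommand{\GR}{\mathsf{G}^{\diamond}}
\newcommand{\KD}{\mathsf{K}}
\newcommand{\KQ}{\mathsf{K}^{\mathrm Q}}
\newcommand{\KQu}{\underline{\mathsf{K}}^{\mathrm Q}}
\newcommand{\KQt}{\widetilde{\mathsf{K}}}
\newcommand{\KF}{\mathsf{K}^{\mathrm F}}
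\newcommand{\es}{\mathsf{e}}
\newcommand{\eb}{\bar{\mathsf{e}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Dirac and Laplacian representations\\
of the $Z$-invariant Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Tili\`ere intertwined the bipartite Kasteleyn operator of the $Z$-invariant
Ising model with a family of Dirac operators. She deduced that the squared
partition function is an explicit multiple of a massive Laplacian determinant,
and that the inverse Fisher Kasteleyn operator is given by massive Green
functions. We give a short proof of the three results, for every elliptic
modulus and for finite and infinite isoradial graphs. The intertwining
relation, boundary included, comes down to one addition formula. It exhibits
the gradient and the circulation of a plane graph inside the operators, and the
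determinant identity follows because closed forms are exact. No combinatorics
of trees or matchings is needed. The computation also supplies a boundary
factor missing from the constant in the arXiv version of her paper.
\end{abstract}

\section{Introduction}

Three results of de Tili\`ere~\cite{dT} tie the $Z$-invariant Ising model on an
isoradial graph $\Gs$ to massive random walks.

$\bullet$ Her main theorem intertwines the Kasteleyn operator $\KQ$ of the
bipartite graph $\GQ$ with the $Z^u$-Dirac operator $\KD(u)$, through two
explicit matrices $S(u)$ and $T(u)$.

$\bullet$ The squared partition function with $+$ boundary conditions is an
explicit multiple of a massive Laplacian determinant, which counts weighted
rooted spanning forests.

$\bullet$ The inverse of the Kasteleyn operator $\KF$ of the Fisher graph $\GF$
is given by massive Green functions.

The purpose of this paper is to give a short proof of all three. The main idea
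is to read the columns of $\KQ$ as edges of the diamond graph. Up to diagonal
factors, $T(u)$ is then the \emph{gradient} of that graph. The two rows of $\KQ$
attached to a rhombus can be recombined into the \emph{circulation} around the
rhombus and a row which acts on gradients as the Dirac operator. In turn, half
of the Dirac operator is the transposed circulation of $\Gs$. On a plane graph,
circulation rows can be removed from a determinant by restricting the other
rows to gradients (Lemma~\ref{lem:exact}). Doing this twice turns $\det\KQ$ into
the determinant of the Laplacian.

This lemma replaces the following ingredients of \cite[\S3.4, \S4.2]{dT}:
Temperley's bijection, the matrix-tree theorem, gauge equivalence of digraphs,
the partition of $\GQ$ built from a special perfect matching, and a spanning
tree theorem from~\cite{dT0}. No result of~\cite{dT} is used. References to its
sections and constants are to the arXiv version of January 2018; we have not
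compared them with the journal version. We now give the statements. The
operators are those of~\cite{dT}, and are defined in
Sections~\ref{sec:prelim} and~\ref{sec:inter}.

\paragraph{Sections~\ref{sec:Dirac} and~\ref{sec:KQ}: Kasteleyn, Dirac and
Laplacian operators.} After relating the Dirac operator to the Laplacian, we
prove the main theorem of~\cite{dT}. Since it is local, any proof is a
computation in one rhombus. Ours is the single identity~\eqref{eq:local}, which
also covers the boundary.

\begin{thm}\label{thm:main}
Let $u$ be real.
\begin{itemize}
\item \emph{Infinite case.} $\KQ\,T(u)=S(u)\,\KD(u)$.
\item \emph{Finite case.} $\KQu\,T(u)=S(u)\,\KD^\partial(u)$, whenever the
boundary weights $\rho$ of~\eqref{eq:rho} are defined.
\end{itemize}
\end{thm}

\paragraph{Section~\ref{sec:KF}: the Fisher graph and the Ising model.}
One substitution passes from $\KF$ to $\KQ$, for the determinant and for all
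blocks of the inverse. This gives the two Ising results.

\begin{thm}[Finite case]\label{thm:Z}
For every generic $u$, we have $[Z^+]^2=C(u)\,|\det\Delta^{m,\partial}(u)|$,
where, for any perfect matching $\mathsf M$ of the double graph,
\[
C(u)=2^{|V|-1}(k')^{|E|}\,|\tau_0|
\prod_{w\in E^\partial}\frac{1+\sn\theta}{2\sn\theta}
\prod_{wx\in\mathsf M}(\sc\cdot\nd)_{wx}
\prod_{\text{\rm boundary pairs}}|\rho|^{-\frac12}.
\]
\end{thm}

The last product is absent from the constant in \cite[\S4.2]{dT}.
Section~\ref{sec:ex} shows on an example that it is needed.

In the infinite case, \emph{inverse} means a left inverse whose rows tend to
$0$ at infinity. As in \cite[\S4.3, \S5.2]{dT}, we take an inverse of $\KQ$ as
given, see~\cite{BdTR2}, and we assume that inverses are unique. Only uniqueness
for $\KD(u)$ enters the proof; it holds on periodic graphs
(Remark~\ref{rem:per}).

\begin{thm}\label{thm:inv}
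All coefficients of $(\KF)^{-1}$ are obtained from those of $(\KQ)^{-1}$ by the
local formula~\eqref{eq:KFinv}. Moreover:
\begin{itemize}
\item \emph{Finite case.} For generic $u$,
$(\KQu)^{-1}S(u)=T(u)\KD^\partial(u)^{-1}$, where $\KD^\partial(u)^{-1}$ is
given by Green functions in~\eqref{eq:KDinv}. The identities at $u$ and $u+2K$
together determine $(\KQ)^{-1}$.
\item \emph{Infinite case.} For real $u$, $(\KQ)^{-1}S(u)=T(u)\KD(u)^{-1}$.
For a corner $z=(v,f)$ and a directed edge $\es=(v_1,v_2)$, set
\begin{multline*}
\Gamma(u)=\frac{e^{-i\frac{\bar\alpha+\bar\gamma}{2}}}{k'}
\Bigl[\frac{\cn u_\gamma}{\cn\theta}
\bigl(\dn u_\alpha\dn u_\beta\,G^m_{v,v_2}-k'G^m_{v,v_1}\bigr)\\
-\frac{\sn u_\gamma}{\sn\theta}
\bigl(\dn u_\alpha\,G^{m,*}_{f,f_2}-\dn u_\beta\,G^{m,*}_{f,f_1}\bigr)\Bigr].
\end{multline*}
Then, with the phase $q_{\es,z}$ of Section~\ref{sec:KFKQ},
\[
(\KQ)^{-1}_{z,\es}=\Gamma(\beta),\qquad
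(\KF)^{-1}_{z,\es}=q_{\es,z}\,\frac{1+\sn\theta}{2\cn\frac{K-\theta}{2}}\;
\Gamma\Bigl(\frac{\alpha+\beta}{2}+K\Bigr).
\]
\end{itemize}
\end{thm}

\emph{Relation to earlier work.} Apart from the corrected factor, the three
statements are de Tili\`ere's, and so are the matrices $S(u),T(u)$. At
criticality they were preceded by~\cite{dT0}, and by Cimasoni's relations
between Kasteleyn and Dirac operators~\cite{Cim}. The periodic determinant
identity is in~\cite{BdTR2}, and both $\KQ$ and $\KD(u)$ were later placed in
Fock's elliptic family~\cite{BCdT}.

Writing a Dirac operator with incidence matrices is due to Kenyon~\cite{Ken}.
Rey~\cite{Rey} explained the massive case by a Doob transform on general planar
graphs. His argument is the closest earlier simplification that we know. It
concerns the step treated in Section~\ref{sec:Dirac}, which uses the same gauge,
and not the passage from the Ising model to the Dirac operator.

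Lemma~\ref{lem:exact} is the standard fact that a contractible complex has
trivial torsion. Combining the two rows of a rhombus is already done
in~\cite[\S4.2]{dT}, on half of the columns, chosen through a matching. Our
observation is that on \emph{all} columns this combination is a circulation, so
that no choice is needed. It is a linear relative of the closed form of Chelkak
and Smirnov~\cite{CS}, to whom the subdivision of boundary edges is also due.
The real form of the rows of $\KQ$ is the classical propagation equation,
see~\cite{CCK,CIM}. The substitution in Section~\ref{sec:KF} is
Dub\'edat's~\cite{Dub}; related matrix identities appear in~\cite{CCK}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elliptic functions}

Fix $k$ with $(k')^2=1-k^2\in(0,\infty)$, and let $K$ be the complete elliptic
integral of the first kind. For a Euclidean angle $\bar\alpha$ and a real $u$,
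put $\alpha=\frac{2K}{\pi}\bar\alpha$ and $u_\alpha=\frac{u-\alpha}{2}$. We use
the shifts
\begin{equation}\label{eq:shift}
\sn(t-K)=-\cd t,\qquad \cn(t-K)=k'\sd t,\qquad \dn(t-K)=k'\nd t,
\end{equation}
and the addition theorem \cite[Chapter 2]{Law} in the form
\begin{equation}\label{eq:add}
(\cn\theta+i\sn\theta)(\cn b+i\sn b\dn a)=\cn a+i\sn a\dn b,
\qquad \theta=a-b.
\end{equation}
Multiplying~\eqref{eq:add} by $\cn b-i\sn b\dn a$ gives the usual formulas for
$\cn(a-b)$ and $\sn(a-b)$.

\subsection{Isoradial graphs}

Let $\Gs=(V,E)$ be a connected plane graph whose bounded faces are inscribed in
circles of radius $2$ and contain their circumcenters in their interiors. These
centers form the set $V^*$. A \emph{corner} is a pair $z=(v,f)\in V\times V^*$
with $v$ on the face $f$; we write $v-f=2e^{i\bar\gamma}$. Corners are the edges
of the \emph{diamond graph} $\GR$, whose vertex set is $V\cup V^*$.

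An edge $w\in E$ is identified with its midpoint. When it is oriented as
$\es=(v_1,v_2)$, with $f_1$ on the right and $f_2$ on the left, its rhombus is
described by
\[
f_1-v_1=v_2-f_2=2e^{i\bar\alpha},\qquad
f_2-v_1=v_2-f_1=2e^{i\bar\beta},\qquad
\bar\theta=\tfrac{\bar\beta-\bar\alpha}{2}\in(0,\tfrac\pi2).
\]
The reversed edge is $\eb$. Throughout the paper,
\[
a=u_\alpha,\quad b=u_\beta,\quad \theta=a-b,\quad z_{ij}=(v_i,f_j),\quad
\Lambda=[\sn\theta\cn\theta\nd a\nd b]^{\frac12}.
\]

\emph{Infinite case.} The faces cover the plane, the angles $\bar\theta$ are
bounded away from $0$ and $\frac\pi2$, and we put $B=V\cup V^*$.

\emph{Finite case.} Start from a graph in which every edge borders a bounded
face, and subdivide each boundary edge at the midpoint $v^c$ of its arc. The
result is $\Gs$; overlaps along the boundary are ignored. The set $E^\partial$
of boundary edges splits into \emph{pairs} $w^\ell=v^cv^\ell$, $w^r=v^cv^r$ with
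a common $\theta$, where $v^\ell,v^c,v^r$ are in clockwise order around a face
$f^c$. We orient both edges away from $v^c$. Thus $f_1=f^c$ for $w^r$ and
$f_2=f^c$ for $w^\ell$, and the other $f_j$ is absent. Angles are chosen with
$\bar\beta^\ell=\bar\alpha^r+2\pi$, so that $b^\ell=a^r-2K$. To each pair we
attach
\begin{equation}\label{eq:rho}
\rho=\frac{\cd b^r}{\cd a^\ell},\qquad
\tau=\sn\theta\,\frac{\cd b^r}{\sn a^r}.
\end{equation}
One of the vertices $v^c$ is the \emph{root} $v_0$, and $\tau_0$ is the value of
$\tau$ for its pair. Put $B=(V\setminus\{v_0\})\cup V^*$. Functions on $B$ are
extended by $0$ to the root and to absent vertices. Euler's formula gives
$|B|=|E|$. The graph $\GR$ is connected, and its bounded faces are the rhombi of
inner edges.

We call $u$ \emph{generic} if $u\not\equiv\gamma\pmod{2K}$ for every corner,
that is, if $u$ avoids all train-track directions, as in \cite[\S4.2]{dT}. Then
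$\sn$ and $\cn$ do not vanish at any $a$ or $b$.

\subsection{The double graph and exponential functions}

The \emph{double graph} joins each $w\in E$ to the vertices $x\in B$ of its
rhombus. Write $x-w=e^{i\bar\alpha'}+e^{i\bar\beta'}$ as a sum of two
half-sides. For a $2K$-periodic function $\varphi$, put
\[
\varphi_{wx}=|\varphi(u_{\alpha'})\varphi(u_{\beta'})|^{\frac12}.
\]
For $x=v_2,v_1,f_1,f_2$ the two arguments are, modulo $2K$, respectively
$(a,b)$, $(a-K,b-K)$, $(a,b-K)$, $(a-K,b)$.

Suppose that $\varphi(t)\varphi(t-K)=1$. Opposite sides of a rhombus then
cancel, so there is a function $\Phi$ on $V\cup V^*$ with
$\Phi(v)/\Phi(f)=\varphi(u_\gamma)$ at every corner. Put
$\Phi_w=|\Phi(v_1)\Phi(v_2)|^{1/2}$. Then
\begin{equation}\label{eq:bracket}
\frac{|\Phi(x)|}{\Phi_w}=\varphi_{wx},\qquad\text{so that}\qquad
[\Phi]:=\frac{\prod_{x\in B}|\Phi(x)|}{\prod_{w\in E}\Phi_w}
=\prod_{wx\in\mathsf M}\varphi_{wx}
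\end{equation}
for every perfect matching $\mathsf M$ of a finite double graph. We use two
such functions, both instances of the massive exponential of~\cite{BdTR1}:
\[
\lambda>0\ \text{ for }\varphi=(k')^{-\frac12}\dn,\qquad\qquad
\eta\ \text{ for }\varphi=i(k')^{\frac12}\sc\quad(u\text{ generic}).
\]

\subsection{The Ising model and its Kasteleyn operators}

The $Z$-invariant couplings are $J=\frac12\ln\frac{1+\sn\theta}{\cn\theta}$, so
that $\tanh 2J=\sn\theta$ and $1/\cosh2J=\cn\theta$. In the finite case, $Z^+$
is the sum of $\exp\sum_{vv'\in E}J\sigma_v\sigma_{v'}$ over the
$\sigma\in\{\pm1\}^V$ equal to $1$ on the boundary. Let $\vec E$ be the set of
directed edges with a bounded face on their right. Each of the maps
$\es\mapsto z_{11}$ and $\es\mapsto z_{21}$ is a bijection from $\vec E$ to the
corners.

\emph{The Fisher graph.} Its vertices are the elements of $\vec E$ and the
corners. Each $\es$ forms a triangle with $z_{11}$ and $z_{21}$, with weights
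$1$. For an inner edge, $\es$ is joined to $\eb$ with weight $e^{-2J}$. The
matrix $\KF$ carries these weights times antisymmetric signs $\eps$, whose
counterclockwise product around each bounded face is $-1$. The theorem of Fisher
and Kasteleyn~\cite{Fis,Kas} states that
\begin{equation}\label{eq:Fisher}
Z^+=2^{-|V^*|}\Bigl(\prod_{w\in E}e^{J}\Bigr)|\det\KF|^{\frac12}.
\end{equation}

\emph{The graph $\GQ$.} Its black vertices are the elements of $\vec E$, and its
white vertices are the corners. For an inner edge,
\begin{equation}\label{eq:KQ}
(\KQ X)(\es)=e^{i\frac{\bar\alpha+\bar\beta}{2}}
\bigl[\sn\theta\,X(z_{21})+i\cn\theta\,X(z_{12})\bigr]
-ie^{i\bar\alpha}X(z_{11}).
\end{equation}
A boundary edge has one row. With the orientation away from $v^c$, the rows of
$w^r$ and $w^\ell$ are
\begin{equation}\label{eq:KQb}
e^{i\frac{\bar\alpha+\bar\beta}{2}}X(z_{21})-ie^{i\bar\alpha}X(z_{11}),\qquad
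e^{i\frac{\bar\alpha+\bar\beta}{2}}X(z_{22})+ie^{i\bar\beta}X(z_{12}).
\end{equation}
Up to a phase on the second row, these are~\eqref{eq:KQ} for $\es=(v^c,v^r)$ and
$\es=(v^\ell,v^c)$, with $(\sn\theta,\cn\theta)$ replaced by $(1,0)$.

The matrix $\KQu$ is obtained by multiplying the first term of each row
in~\eqref{eq:KQb} by $\sn\theta$. Equivalently, both rows are multiplied by
$\sn\theta$, and the column $(v^c,f^c)$ is divided by $\sn\theta$. Hence
\begin{equation}\label{eq:KQu}
\det\KQu=\det\KQ\prod_{\text{pairs}}\sn\theta .
\end{equation}

\subsection{Dirac and Laplacian operators}

The Dirac operator $\KD=\KD(u)$ is supported on the double graph. The
coefficient $\KD_{w,x}$ has the argument of $x-w$. Its modulus is
$(\sc\theta)^{1/2}\dn_{wx}$ if $x\in V$, and $(k'\cs\theta)^{1/2}\nd_{wx}$ if
$x\in V^*$. By~\eqref{eq:shift}, for either orientation of $w$,
\begin{equation}\label{eq:KD}
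(\KD F)(w)=\frac{e^{i\frac{\bar\alpha+\bar\beta}{2}}}{\Lambda}
\Bigl[\sn\theta\bigl(F(v_2)-k'\nd a\nd b\,F(v_1)\bigr)
+i\cn\theta\bigl(\nd b\,F(f_2)-\nd a\,F(f_1)\bigr)\Bigr].
\end{equation}
In the finite case, $\KD^\partial$ is $\KD$ with each coefficient
$(w^\ell,v^c)$ multiplied by $\rho$.

The massive Laplacian $\Delta^m$ has coefficients $-\sc\theta$ on edges and
$\sum_{v'\sim v}A(\theta)$ on the diagonal. Here
$k'A(\theta)=\int_0^\theta\dc^2+\frac{\mathrm E-K}{K}\theta$, and $\mathrm E$ is
the complete elliptic integral of the second kind. The dual operator
$\Delta^{m,*}$ on $V^*$ is defined likewise with $K-\theta$ in place of
$\theta$, the diagonal sum running over all sides of the face.

For a vertex $v$ surrounded by rhombi, with its edges oriented outwards,
\begin{equation}\label{eq:harm}
k'\sum_{v'\sim v}\sc\theta\nd a\nd b=\sum_{v'\sim v}A(\theta).
\end{equation}
This is the massive harmonicity of the exponential function $1/\lambda$
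\cite[Proposition 11]{BdTR1}; it extends from $0<k<1$ to $k^2<1$ by analyticity.

In the finite case, $\Delta^{m,\partial}(u)$ acts on functions on
$V\setminus\{v_0\}$ by
\[
(\Delta^{m,\partial}F)(v)=\sum_{v'\sim v}\rho_{vv'}\sc\theta\,
\bigl(k'\nd a\nd b\,F(v)-F(v')\bigr).
\]
Edges are again oriented outwards, $\rho_{vv'}=\rho$ if $(v,v')=(v^c,v^\ell)$,
and $\rho_{vv'}=1$ otherwise. By~\eqref{eq:harm} this agrees with $\Delta^m$ at
inner vertices. It is the operator of \cite[\S3.2]{dT}.

The Green functions $G^m,G^{m,*},G^{m,\partial}$ invert these Laplacians. In the
infinite case we only use that $G^m$ and $G^{m,*}$ tend to $0$ at infinity when
$k\ne0$ \cite{BdTR1,BdTR2}, and that their gradients do when $k=0$~\cite{Ken}.

\subsection{Gradient and circulation}

Consider a finite connected plane graph with oriented edges and a root. Let
$d_0$ be the gradient, from functions vanishing at the root to functions on
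edges. Let $d_1$ be the counterclockwise circulation, from functions on edges to
functions on bounded faces.

\begin{lem}\label{lem:exact}
If $L$ has one column per edge and as many rows as there are non-root vertices,
then
\[
\left|\det\begin{pmatrix}L\\ d_1\end{pmatrix}\right|=|\det(Ld_0)|.
\]
\end{lem}

\begin{proof}
The graph with its bounded faces is contractible. So, over $\mathbb Z$, the map
$d_0$ is an isomorphism onto $\ker d_1$, and $d_1$ is onto. Let $Y$ be an
integer matrix with $d_1Y=I$. Then $(d_0\ \,Y)$ is invertible over $\mathbb Z$,
hence has determinant $\pm1$, and
\[
\begin{pmatrix}L\\ d_1\end{pmatrix}\begin{pmatrix}d_0&Y\end{pmatrix}
=\begin{pmatrix}Ld_0&LY\\0&I\end{pmatrix}.\qedhere
\]
\end{proof}

\section{The Dirac operator and the massive Laplacian}\label{sec:Dirac}

We write $\dagger$ for the adjoint, and identify functions with diagonal
matrices.

\begin{prop}\label{prop:Lap}
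\emph{Infinite case.} $\KD^\dagger\KD=k'\diag(\Delta^m,\Delta^{m,*})$.

\emph{Finite case.} Let $Q_{f^c,v^c}=i(\rho-1)\nd b^\ell$, the other coefficients
of $Q$ being zero. Then
\begin{gather}
\KD^\dagger\KD^\partial=k'\begin{pmatrix}(\Delta^{m,\partial})^t&0\\
Q&\Delta^{m,*}\end{pmatrix},\label{eq:square}\\
|\det\KD^\partial|=\frac{(k')^{\frac{|V|-1}{2}}}{[\lambda]}
\Bigl(\prod_{w\in E}\cs\theta\Bigr)^{\frac12}|\det\Delta^{m,\partial}|.
\label{eq:detKD}
\end{gather}
\end{prop}

\begin{proof}
Removing the row phases $e^{i(\bar\alpha+\bar\beta)/2}$ from $\KD$ and
$\KD^\partial$ affects none of the claims. Let $d_0,d_1$ refer to $\Gs$, and put
$N_w=(\sc\theta)^{1/2}/\lambda_w$. By~\eqref{eq:bracket}, the primal and dual
columns of $\KD$ are then
\[
\KD_V=(k')^{\frac12}Nd_0\lambda,\qquad \KD_{V^*}=iN^{-1}d_1^t\lambda^{-1}.
\]
The off-diagonal blocks of $\KD^\dagger\KD$ vanish because $d_1d_0=0$. The
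coefficient between neighbors is $-k'\sc\theta$ in $V$, and
$-\cs\theta=-k'\sc(K-\theta)$ in $V^*$. The diagonal coefficient
$\sum_w|\KD_{w,x}|^2$ is $k'$ times the left side of~\eqref{eq:harm}, taken for
the dual graph and at $u+2K$ when $x\in V^*$. This proves the infinite case.
Passing to $\KD^\partial$ changes only the columns $v^c$, and produces the
factors $\rho_{vv'}$ and the block $Q$ of~\eqref{eq:square}.

For the determinant, apply the transpose of Lemma~\ref{lem:exact} to
$N\KD^\partial=(N\KD^\partial_V\ \ id_1^t\lambda^{-1})$:
\[
|\det\KD^\partial|\prod_{w\in E}N_w
=|\det(d_0^tN\KD^\partial_V)|\prod_{f\in V^*}\lambda(f)^{-1}.
\]
The upper left block of~\eqref{eq:square} says that
$d_0^tN\KD_V^\partial=(k')^{1/2}\lambda^{-1}(\Delta^{m,\partial})^t$, which
gives~\eqref{eq:detKD}.
\end{proof}

In the finite case $\Delta^{m,*}$ is invertible, since $d_1^t$ is injective. We
obtain the following inverses, the second one whenever $\Delta^{m,\partial}$ is
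invertible:
\begin{equation}\label{eq:KDinv}
\KD^{-1}=\frac1{k'}\begin{pmatrix}G^m&0\\0&G^{m,*}\end{pmatrix}\KD^\dagger,
\qquad
(\KD^\partial)^{-1}=\frac1{k'}\begin{pmatrix}(G^{m,\partial})^t&0\\
-G^{m,*}Q(G^{m,\partial})^t&G^{m,*}\end{pmatrix}\KD^\dagger .
\end{equation}
The rows of $\KD^{-1}$ tend to $0$; for $k=0$ they involve only gradients of
Green functions.

\begin{rem}\label{rem:per}
On a periodic graph $\KD^{-1}$ is the only inverse. Indeed $k'\nd a\nd b$ is
inverted by $u\mapsto u+2K$, so averaging~\eqref{eq:harm} over $u$ and $u+2K$
gives $\sum A(\theta)\ge\sum\sc\theta$. By Proposition~\ref{prop:Lap} the
Fourier symbol of $\KD$, a square matrix, is therefore invertible at every
non-trivial character. A bounded row vector annihilated by $\KD$ is thus
periodic, and it vanishes if it tends to $0$.
\end{rem}

\section{The Kasteleyn operator of $\GQ$ and the Dirac operator}\label{sec:KQ}

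\subsection{The intertwining relation}\label{sec:inter}

The row $\es$ of $S=S(u)$ has a single coefficient, in the column of the edge
$w$ carrying $\es$. It is
\[
s_\es=e^{-i\bar\beta/2}\Lambda\cn b,\qquad\text{except that}\qquad
s_\es=e^{-i\bar\alpha/2}\Lambda\cn a\ \text{ for the row of }w^\ell .
\]
The matrix $T=T(u)$ maps functions on $B$ to functions on corners:
\[
(TF)(v,f)=e^{-i\bar\gamma/2}\bigl[\cn u_\gamma\,F(v)-i\sn u_\gamma\,F(f)\bigr].
\]
This does not depend on the lift of $\bar\gamma$. There is one exception. At a
corner $(v^c,f^c)$, with the lift $\bar\gamma=\bar\alpha^r+\pi$, the coefficient
$\cn u_\gamma=k'\sd a^r$ is replaced by $k'\sn\theta\nd a^r\cd b^r$. For generic
$u$, this amounts to multiplying it by $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F(v_j)=g_j$, $F(f_j)=ih_j$ and $x_{ij}=e^{i\bar\gamma/2}(TF)(z_{ij})$. Use
the lifts $\bar\gamma=\bar\beta,\bar\alpha,\bar\beta+\pi,\bar\alpha+\pi$ at
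$z_{21},z_{22},z_{12},z_{11}$. By~\eqref{eq:shift},
\begin{align*}
x_{21}&=\cn b\,g_2+\sn b\,h_1, & x_{12}&=k'\sd b\,g_1-\cd b\,h_2,\\
x_{22}&=\cn a\,g_2+\sn a\,h_2, & x_{11}&=k'\sd a\,g_1-\cd a\,h_1.
\end{align*}

\emph{Inner edges.} By~\eqref{eq:KQ} and~\eqref{eq:KD}, the row $\es$ of the
theorem, divided by $e^{i\bar\alpha/2}$, reads
\begin{equation}\label{eq:local}
\sn\theta\,x_{21}+\cn\theta\,x_{12}-x_{11}
=\cn b\,\bigl[\sn\theta\,(g_2-k'\nd a\nd b\,g_1)
+\cn\theta\,(\nd a\,h_1-\nd b\,h_2)\bigr].
\end{equation}
The terms in $g_2$ and $h_2$ are the same on both sides. Equality of the
coefficients of $h_1$ and of $g_1$ is the real and the imaginary part
of~\eqref{eq:add}.

\emph{Boundary edges.} For $w^r$ we have $h_2=0$, and the term
$\cn\theta\,x_{12}$ is dropped. Both this change and the exception in $T$ affect
only the coefficient of $g_1$, which is now $-k'\sn\theta\nd a\cd b$ on both
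sides.

For $w^\ell$, exchange $(a,h_1)$ and $(b,h_2)$ in~\eqref{eq:local}. This changes
the signs of $\theta$ and of the bracket, and gives
\[
\sn\theta\,x_{22}-\cn\theta\,x_{11}+x_{12}=\cn a\,[\cdots],
\]
with the bracket of~\eqref{eq:local}. With $h_1=0$, this is the required row
divided by $e^{i\bar\beta/2}$, again except for the coefficient of $g_1$. In the
required row that coefficient is $-k'\sn\theta\nd a^r\cd b^r$ on the left, the
sign coming from $\bar\beta^\ell=\bar\alpha^r+2\pi$. On the right it is
$-\rho k'\sn\theta\cd a^\ell\nd b^\ell$. The two agree by the definition of
$\rho$.
\end{proof}

\subsection{Determinants}

\begin{prop}\label{prop:det}
In the finite case, for generic $u$,
\[
|\det\KQ|=\frac{|\tau_0|\,[\eta]}{(k')^{\frac{|V|-1}{2}}}
\prod_{w\in E}(\sn\theta\cn\theta)^{\frac12}
\prod_{\text{\rm pairs}}\frac{1}{|\rho|^{1/2}\sn^2\theta}\;
|\det\KD^\partial|.
\]
\end{prop}

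\begin{proof}
Let $d_0,d_1$ now refer to $\GR$, with edges oriented from $f$ to $v$.

\emph{The gradient.} Put $\mu_z=e^{-i\bar\gamma/2}\cn u_\gamma\,\eta(v)$ for
$z=(v,f)$. Let $\zeta=(k')^{1/2}\eta$ on $V^*$, $\zeta=\eta/\tau$ at the
vertices $v^c$, and $\zeta=\eta$ on the rest of $V$. The definition of $\eta$
gives
\[
T=\mu\,d_0\,\zeta^{-1}.
\]

\emph{The circulation.} Select one row $\es$ of $\KQu$ for each $w\in E$. Define
\[
L_w=s_\es^{-1}\KQu_{\es,\cdot}\quad(w\in E),\qquad
H_w=s_\es\KQu_{\eb,\cdot}-s_{\eb}\KQu_{\es,\cdot}\quad(w\text{ inner}).
\]
For an inner edge this change of rows has determinant $1$.
Theorem~\ref{thm:main} says that $LT=\KD^\partial$ and $HT=0$. Thus $H_w\mu$ is
a linear form on the four sides of a rhombus which vanishes on gradients. It is
therefore a multiple $\nu_w$ of the circulation. The side $z_{22}$ occurs only
in the row $\eb$, with a coefficient of modulus $1$. So
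$|\nu_w|=|s_\es\mu_{22}|$, where $\mu_{ij}=\mu_{z_{ij}}$. Since
$L\mu d_0=\KD^\partial\zeta$, Lemma~\ref{lem:exact} applied to $L\mu$ yields
\begin{equation}\label{eq:torsion}
|\det\KQu|=
\frac{\prod_{w\in E}|s_\es|\,\prod_{w\text{ inner}}|\mu_{22}|}{\prod_z|\mu_z|}
\prod_{x\in B}|\zeta(x)|\;|\det\KD^\partial| .
\end{equation}

\emph{The constant.} Each corner is a side of the rhombi of exactly two edges.
Give each of them the factor $|\mu_z|^{-1/2}$. Put
$\omega_w=(\sn\theta\cn\theta/k')^{1/2}/\eta_w$. We have
$|\mu_{11}\mu_{21}|=k'|\sd a\cn b|\,\eta_w^2$, and also
$|\mu_z|=|\sn u_\gamma\,\zeta(f)|$. Hence
\[
\frac{|s_\es|}{|\mu_{11}\mu_{21}|^{1/2}}
=\omega_w\Bigl|\frac{\cd b}{\sn a}\Bigr|^{\frac12},\qquad
\Bigl|\frac{\mu_{22}}{\mu_{12}}\Bigr|=\Bigl|\frac{\sn a}{\cd b}\Bigr| .
\]
So an inner edge contributes exactly $\omega_w$ to the fraction
in~\eqref{eq:torsion}. An edge $w^r$ contributes the first expression, and
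$w^\ell$ contributes the same with $a$ and $b$ exchanged. A boundary pair
therefore contributes
\[
\omega_{w^\ell}\omega_{w^r}\frac{|\cd b^r\cd a^\ell|^{1/2}}{|\sn a^r|}
=\omega_{w^\ell}\omega_{w^r}\frac{|\tau|}{|\rho|^{1/2}\sn\theta}.
\]
The factors $|\tau|$ cancel against those in $\zeta$, except at the root. The
power of $k'$ is $\frac12(|V^*|-|E|)=-\frac12(|V|-1)$, and the values of $\eta$
combine into $[\eta]$. We conclude by~\eqref{eq:KQu}.
\end{proof}

\section{The Fisher graph and the Ising model}\label{sec:KF}

\subsection{Relating the two Kasteleyn operators}\label{sec:KFKQ}

In this subsection every $\es\in\vec E$ carries its own orientation. Define
signed permutation matrices $P,P'$ by $P_{\es,z_{11}}=\eps_{\es,z_{11}}$ and
$P'_{\es,z_{21}}=\eps_{\es,z_{21}}$. Let $\Xi$ be the block of $\KF$ on
$\vec E$, so that $\Xi_{\es,\eb}=\eps_{\es,\eb}e^{-2J}$. The sign condition on
triangles reads $\eps_{z_{11},z_{21}}=\eps_{\es,z_{11}}\eps_{\es,z_{21}}$.
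The block of $\KF$ on corners is thus $P^tP'-P'^tP$, and
\[
\KF=\begin{pmatrix}\Xi&P+P'\\-(P+P')^t&(P+P')^t(P'-P)\end{pmatrix}.
\]
On the $d$ corners of a face, $R=P^tP'$ is a signed cyclic shift, and
$(-R)^d=-I$ by the sign condition. So on this block
\[
\det(I+R)=2,\qquad
\kappa:=\tfrac12(I+R)^{-1}=\tfrac14\textstyle\sum_{j=0}^{d-1}(-R)^j .
\]
Finally, put
\[
\KQt=P+OP',\qquad O=(I-\Xi)^{-1}(I+\Xi).
\]
On inner edges $O_{\es,\es}=\sn\theta$ and $O_{\es,\eb}=\eps_{\es,\eb}\cn\theta$,
and on boundary edges $O_{\es,\es}=1$. So the coefficients of $\KQt$ and $\KQ$
have the same moduli.

Their alternating products around the bounded faces of $\GQ$ also agree. There
are three kinds of faces. For $M=\KQ$ or $\KQt$, the table gives the phase of
the ratio contributed by a black vertex $\es$.
\[
\begin{array}{l|c|c|c}
\text{face}&\text{ratio}&\KQ&\KQt\\ \hline
\text{around }f_1&-M_{\es,z_{21}}/M_{\es,z_{11}}&e^{i(\bar\theta-\pi/2)}
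 &\eps_{z_{21},z_{11}}\\
\text{around an inner }v_1&-M_{\es,z_{12}}/M_{\es,z_{11}}&e^{i\bar\theta}
 &\eps_{z_{11},\es}\,\eps_{\es,\eb}\,\eps_{\eb,z_{12}}\\
\text{around an inner }w&M_{\es,z_{12}}/M_{\es,z_{21}}&i
 &\eps_{\es,\eb}\,\eps_{\eb,z_{12}}\,\eps_{\es,z_{21}}
\end{array}
\]
In all six cases the product around the face is $-1$. In the first two lines
this follows from the angle sum for $\KQ$, and from the sign condition for
$\KQt$. In the last line it is $i^2$, respectively
$\eps_{\es,\eb}\eps_{\eb,\es}$. As in~\cite{Kup}, the ratio of the two matrices
is then a multiplicative gradient: $\KQt=D\KQ D'$, with $D,D'$ diagonal of
modulus $1$. We put $q_{\es,z}=(D_\es D'_z)^{-1}$, so that
$\KQt^{-1}_{z,\es}=q_{\es,z}(\KQ)^{-1}_{z,\es}$.

\begin{prop}\label{prop:KF}
In the finite case,
\begin{equation}\label{eq:ZKQ}
[Z^+]^2=2^{|V|-1}\prod_{w\in E^\partial}\frac{1+\sn\theta}{2}
\prod_{w\in E}\frac1{\cn\theta}\;|\det\KQ| .
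\end{equation}
In both cases, $(\KF)^{-1}$ maps $(p,p')$ to $(y,x)$, where
\begin{equation}\label{eq:KFinv}
x=\KQt^{-1}\bigl[(I-\Xi)^{-1}p-\tfrac12Pp'\bigr]+\kappa p',\qquad
y=(P'-P)x-2P'\kappa p' .
\end{equation}
\end{prop}

\begin{proof}
Let $(p,p')=\KF(y,x)$, with $(y,x)$ finitely supported. Substitute
$y=y'+(P'-P)x$, a change of variables of determinant $1$. The system becomes
triangular:
\[
p=\Xi y'+(I-\Xi)\KQt x,\qquad p'=-(I+R)P'^ty' .
\]
In the finite case this gives
$|\det\KF|=2^{|V^*|}\prod_{w\text{ inner}}(1+e^{-4J})\,|\det\KQ|$.
Formula~\eqref{eq:ZKQ} follows from~\eqref{eq:Fisher}, the values of $J$, and
$|E|-|V^*|=|V|-1$.

For the inverse, note that $Pp'=-y'-PP'^ty'$. Hence
\[
2(I-\Xi)^{-1}\Xi y'=(O-I)y'=\KQt P'^ty'+Pp' .
\]
The first equation is therefore
$(I-\Xi)^{-1}p-\frac12Pp'=\KQt(x+\frac12P'^ty')$. The second is
$P'^ty'=-2\kappa p'$. Together they give~\eqref{eq:KFinv}. In the infinite case
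all matrices in~\eqref{eq:KFinv} other than $\KQt^{-1}$ have finite range, so
the rows tend to $0$.
\end{proof}

\subsection{Partition function and inverse operators}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Combine \eqref{eq:ZKQ}, Proposition~\ref{prop:det} and~\eqref{eq:detKD}. The
powers of $k'$ and the products over $E$ cancel, and we are left with
\[
C(u)=2^{|V|-1}|\tau_0|\,\frac{[\eta]}{[\lambda]}
\prod_{w\in E^\partial}\frac{1+\sn\theta}{2\sn\theta}
\prod_{\text{pairs}}|\rho|^{-\frac12}.
\]
By~\eqref{eq:bracket},
$[\eta]/[\lambda]=(k')^{|E|}\prod_{wx\in\mathsf M}(\sc\cdot\nd)_{wx}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The first assertion is Proposition~\ref{prop:KF}. By~\eqref{eq:shift}, the
column of $S$ at an inner edge is
\begin{equation}\label{eq:Scol}
(s_\es,s_{\eb})=e^{-i\bar\beta/2}\Lambda\,(\cn b,\,-i\sn b\dn a).
\end{equation}

\emph{Finite case.} Since $Z^+>0$, the three determinant identities show that
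$\KQu$, $\KD^\partial$ and $\Delta^{m,\partial}$ are invertible for generic $u$.
So Theorem~\ref{thm:main} gives $(\KQu)^{-1}S=T(\KD^\partial)^{-1}$. A boundary
column of $S$ has exactly one non-zero coefficient. For an inner edge,
$\sc b\dn a$ changes sign under $u\mapsto u+2K$, so the two
vectors~\eqref{eq:Scol} are independent. Hence every column of $(\KQu)^{-1}$ is
determined, and so is $(\KQ)^{-1}$.

\emph{Infinite case.} By Theorem~\ref{thm:main}, the rows of
$(\KQ)^{-1}S-T\KD^{-1}$ are annihilated by $\KD$; all sums involved are finite.
These rows tend to $0$. They vanish, since a non-zero one could be added to a
row of $\KD^{-1}$ to give a second inverse. Inserting \eqref{eq:KD},
\eqref{eq:KDinv} and~\eqref{eq:Scol}, we obtain
\begin{equation}\label{eq:Gamma}
(\KQ)^{-1}_{z,\es}\cn b-i(\KQ)^{-1}_{z,\eb}\sn b\dn a=\Gamma(u).
\end{equation}
At $u=\beta$ we have $b=0$, which gives the formula for $(\KQ)^{-1}$.

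In the column $z_{21}$, the ratio of the coefficients in rows $\eb$ and $\es$ is
$\eps_{\eb,\es}\cs\theta$ for $\KQt$, and $-i\cs\theta$ for $\KQ$. So
$q_{\eb,z}\,\eps_{\eb,\es}=-iq_{\es,z}$, and~\eqref{eq:KFinv} gives
\[
(\KF)^{-1}_{z,\es}=q_{\es,z}\,\frac{1+\sn\theta}{2}
\Bigl[(\KQ)^{-1}_{z,\es}-ie^{-2J}(\KQ)^{-1}_{z,\eb}\Bigr].
\]
At $u=\frac{\alpha+\beta}{2}+K$ we have $b=\frac{K-\theta}{2}=K-a$, so
$\sn b\dn a=\cn a$. The real part of~\eqref{eq:add} then reads
$\cn a=e^{-2J}\cn b$. By~\eqref{eq:Gamma}, the last bracket equals
$\Gamma(u)/\cn b$.
\end{proof}

\section{Example}\label{sec:ex}

We check Theorem~\ref{thm:Z} on a graph where $\prod|\rho|\ne1$. Take $k=0$ and
two equilateral triangles sharing an edge $(v_1,v_2)$, and subdivide the four
boundary edges. Then $\theta=\frac\pi6$ on the inner edge, and $\theta=\frac\pi3$
on the eight boundary edges. All spins are fixed, so
\[
[Z^+]^2=\prod_{w\in E} e^{2J}=\sqrt3\,(2+\sqrt3)^8 .
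\]
Choose $u$ so that $a=\frac\pi4$ and $b=\frac\pi{12}$ on the inner edge. Going
clockwise from $v_1$, the four pairs have
\[
\rho=2+\sqrt3,\quad \sqrt3-1,\quad 2-\sqrt3,\quad -1-\sqrt3,
\qquad\text{so that}\quad \prod|\rho|=2 .
\]
With the root in the first pair, one finds
\[
\det\Delta^{m,\partial}=648\,(2-\sqrt3),\qquad
|\tau_0|=\frac{3+\sqrt3}{4},\qquad
\frac{[\eta]}{[\lambda]}=\frac{1+\sqrt3}{\sqrt2}.
\]
Hence $C(u)=\sqrt3\,(2+\sqrt3)^9/648$, in agreement with Theorem~\ref{thm:Z}.

Without the product over pairs the result would be too large by a factor
$\sqrt2$. The discrepancy comes from the last lemma of \cite[\S4.2]{dT}, where
the contributions of the two ends of each train-track are cancelled against each
other. They cancel when the train-track has an even number of rhombi, but are
equal when that number is odd.

\end{document}
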